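# The Morse and Floer complexes of a torus are isomorphic: a proof without gluing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hecht proved that the Morse complex of the Hamiltonian action on the $H^{1/2}$ loop space of a torus is chain isomorphic to the Floer complex. We give a short proof. Composing the nonlinear term of either equation with the saddle point retraction of Amann, Conley and Zehnder changes neither the generators nor the trajectory counts. Both complexes are therefore *equal* to Morse complexes of a single function of finitely many variables, where the comparison is classical. The isomorphism is unitriangular with respect to the action.

## 1. Statement and background

Let $H:S^1\times\mathbb T^{2n}\to\mathbb R$ be smooth, where $S^1=\mathbb R/\mathbb Z$, and let $J_0$ be the standard complex structure. Write loops as $x=\sum_k e^{2\pi kJ_0t}\hat x_k$, and put
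$$E=H^{1/2}(S^1,\mathbb R^{2n}),\qquad \|x\|^2=|\hat x_0|^2+2\pi\sum_k|k||\hat x_k|^2,\qquad \mathbb M=E/\mathbb Z^{2n}.$$
The critical set $\mathcal P\subset\mathbb M$ of the action
$$A(x)=-\pi\sum_k k|\hat x_k|^2+\int_0^1H(t,x(t))\,dt$$
consists of the contractible one-periodic orbits. We compare the equations
$$\text{(Floer)}\quad \partial_su+J_0\partial_tu+\nabla H(t,u)=0,\qquad\qquad \text{(Morse)}\quad u'=-\nabla A(u)+K(u).$$
Here $\nabla A$ is the $H^{1/2}$-gradient, and $K$ is a perturbation used to achieve transversality. A *trajectory* from $x$ to $y\ne x$ is a solution with limits $x,y\in\mathcal P$ at $-\infty,+\infty$. We assume:

- **(H1)** The critical points are nondegenerate, so $\mathcal P$ is finite. It is graded by the Conley–Zehnder index $\mu$, which equals the relative Morse index ([1]; see also §6).
- **(H2)** $K:\mathbb M\to E$ is $C^1$ and compact, that is, it maps bounded sets to precompact sets. Both $K$ and $DK$ are bounded, $\|K\|\le\frac12\|\nabla A\|$ pointwise, and $DK=0$ on $\mathcal P$.
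- **(H3)** If $\mu(x)-\mu(y)\le1$, the Floer trajectories from $x$ to $y$ are regular, and $W^u(x)$ and $W^s(y)$ meet transversally for the Morse flow.

The generic data of [11] satisfy these assumptions. (There $\|K\|\le\theta\le\frac12\|\nabla A\|$ for a $C^1$ function $\theta$, which forces $DK=0$ on $\mathcal P$.)

Let $C$ be the graded $\mathbb Z_2$-vector space with basis $\mathcal P$. The operators $\partial^F,\partial^M$ on $C$ count trajectories with $\mu(x)-\mu(y)=1$, up to translation in $s$.

**Theorem.** *Under (H1)–(H3) the counts are finite, and $\partial^F$ and $\partial^M$ square to zero. There is a degree-preserving chain isomorphism $\Phi:(C,\partial^M)\to(C,\partial^F)$ of the form*
$$\Phi x=x+(\text{generators of strictly smaller action}).\tag{1}$$

**Previous work.** This is the main theorem of Hecht [11], including the triangular form that his proof provides. The Morse complex is that of Abbondandolo and Majer [4]. Hecht counts hybrid curves: Floer half-cylinders whose boundary loop lies on an infinite-dimensional unstable manifold. This non-Lagrangian boundary problem needs its own Fredholm theory, index computation, transversality theorem and compactness theorem, followed by gluing at both ends.

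The later analogues in $\mathbb R^{2n}$, due to Abbondandolo–Kang [2] and Gutt–Ramos [10], also count hybrid curves. One could instead get an abstract isomorphism over a field by computing both homologies. That route rests on the gluing and invariance theorems of both theories, and does not give (1).

**What is new.** The contribution is the proof, together with Proposition A, which identifies both complexes, differentials included, with Morse complexes of one finite-dimensional function. The argument uses the contraction principle twice, one integral estimate, and the Thom isomorphism. It needs no boundary value problem, Sard–Smale theorem, gluing or continuation. It also applies to *every* $K$ satisfying (H2) and (H3), whereas [11] requires transversality for index difference two and for hybrid curves. We do not claim that our $\Phi$ equals the hybrid count.

The retraction comes from Amann–Zehnder [6] and Conley–Zehnder [7]. Matching Floer trajectories with finite-dimensional ones by the inverse function theorem is the strategy of Lidman–Manolescu [12] in Seiberg–Witten theory. Their truncation moves the rest points and requires a new Lyapunov function. Truncating by the retraction avoids both problems. The finite-dimensional comparison is, on compact manifolds, an observation of Cornea–Ranicki [8]; see also [5]. We prove the version we need.

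## 2. One equation for both complexes

Let $h(x)=\nabla H(\cdot,x(\cdot))$. The derivatives of $H$ are bounded, and $E$ embeds compactly in $L^4$. Hence $h:\mathbb M\to L^2$ is bounded, compact and $C^1$, with bounded derivative.

Let $S$ multiply the $k$-th mode by $-\operatorname{sgn}k$. Let $G:L^2\to E$ fix the constants and divide the $k$-th mode by $2\pi|k|$ for $k\neq0$. Then $GJ_0\partial_t=S$ and $\nabla A=S+Gh$. Both equations have the form
$$u'+\Lambda u+f(u)=0,\qquad f:\mathbb M\to Y,$$
where $\Lambda$ multiplies the $k$-th mode by $\lambda_k$:

| | $Y$ | $\lambda_k$ | $f$ |
|---|---|---|---|
| Floer | $L^2$ | $-2\pi k$ | $h$ |
| Morse | $E$ | $-\operatorname{sgn}k$ | $Gh-K$ |

We treat the two cases together. In both, $f$ is bounded, compact and $C^1$ with bounded derivative, and the rest points are the elements of $\mathcal P$. Moreover,
$$|\lambda_k|\ge1\ \text{ for }k\ne0,\qquad \|\xi\|=\big\||\Lambda|^{1/2}\xi\big\|_Y\ \text{ if }\hat\xi_0=0.\tag{2}$$

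Let $P_N$ be the projection onto the modes $|k|\le N$, and let $Q_N=1-P_N$. Put
$$W=\{\xi\in L^2(\mathbb R,Y):\ \xi',\Lambda\xi\in L^2(\mathbb R,Y)\}.$$
This is $H^1(\mathbb R\times S^1)$ in the Floer case and $H^1(\mathbb R,E)$ in the Morse case. It embeds continuously in $L^2(\mathbb R,E)$ and, by the trace theorem, in $C_0(\mathbb R,E)$. The Fourier transform in $s$ shows that
$$\partial_s+\Lambda:Q_NW\to L^2(\mathbb R,Q_NY)\quad\text{is an isomorphism.}\tag{3}$$

A *reference path* from $x$ to $y$ is a smooth cylinder $c$ equal to $x$ for $s\ll0$ and to $y$ for $s\gg0$. Let $\mathcal B(x,y)$ be the union of the affine spaces $c+W$. Two elements of $\mathcal B(x,y)$ that are uniformly close differ by an element of $W$.

From Floer theory and infinite-dimensional Morse theory we quote only the following facts, which precede the definition of either complex.

- **(S1)** Weak solutions of Floer's equation are smooth. Those of finite energy converge at both ends to points of $\mathcal P$, exponentially with all derivatives [13]. Morse flow lines with precompact image also converge exponentially at both ends, because $A$ is a Lyapunov function and the rest points are hyperbolic [5]. The two limits differ unless the solution is constant. In particular, a trajectory $u$ lies in $\mathcal B(x,y)$ and has $u'\in W$.
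- **(S2)** Along a trajectory or reference path $u$ from $x$ to $y$, the operator $\partial_s+\Lambda+Df(u):W\to L^2(\mathbb R,Y)$ is Fredholm of index $\mu(x)-\mu(y)$ [14, 3]. Along a trajectory, regularity or transversality is equivalent to its surjectivity. The same holds for finite-dimensional Morse flows, with the ordinary Morse index.

Along a trajectory, $u'$ is a nonzero element of the kernel. So (H3) implies that **$\mu$ strictly decreases along every trajectory**.

## 3. The reduction

**Lemma 1.** *There is $N_0$ such that, for $N\ge N_0$ and $x\in\mathbb M$, exactly one point $r_N(x)\in\mathbb M$ satisfies*
$$P_Nr_N(x)=P_Nx,\qquad Q_N\nabla A(r_N(x))=0.$$
*The map $r_N$ is $C^1$ and fixes $\mathcal P$ pointwise. Both $r_N-P_N$ and its derivative are $O(N^{-1/2})$, uniformly on $\mathbb M$.*

*Proof.* Write $r_N(x)=P_Nx+w$ with $w\in Q_NE$. Since $S^2=1$ on $Q_NE$, the condition reads
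$$w=-SQ_NGh(P_Nx+w).$$
Now $\|Q_NG\|_{L^2\to E}\le N^{-1/2}$, and $h$ and $Dh$ are bounded. The contraction principle with parameters gives existence, uniqueness, differentiability and the estimates. Critical points are fixed by uniqueness. ∎

Set $f_N=f\circ r_N$ and $f_\infty=f$. For $N_0\le N\le\infty$ consider
$$u'+\Lambda u+f_N(u)=0.\tag{$*_N$}$$
The maps $f_N$ are uniformly bounded and uniformly Lipschitz, and they agree on $\mathcal P$.

In what follows, a sequence $N_\nu\to\infty$ may take the value $\infty$. If $N_\nu\to\infty$ and $x_\nu\to x$, then
$$f_{N_\nu}(x_\nu)\to f(x),\qquad Df_{N_\nu}(x_\nu)\to Df(x)\ \text{ in operator norm}.\tag{4}$$
Indeed, $r_{N_\nu}(x_\nu)\to x$ and $Dr_N=P_N+O(N^{-1/2})$. Also $Df(x)P_N\to Df(x)$ in norm, because the derivative of a compact map is a compact operator.

For finite $N$, define
$$M=P_N\mathbb M\cong\mathbb T^{2n}\times\mathbb R^{4nN},\qquad a=A\circ r_N|_M,\qquad Z(p)=-\Lambda p-P_Nf_N(p).$$
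The function $a$ is the same in the Floer and Morse cases. Since $r_N=r_NP_N$, the low modes $p=P_Nu$ of a solution of $(*_N)$ satisfy $p'=Z(p)$.

The two conditions in Lemma 1 give
$$\nabla a(p)=\nabla A(r_N(p))=Sp+P_NGh(r_N(p)).\tag{5}$$
Hence $a$ is $C^2$, and $\|\nabla a\|\to\infty$ at infinity. The projection $P_N$ identifies $\mathcal P$ with the critical set of $a$ and preserves the critical values. The Hessian at $x\in\mathcal P$ is $D\nabla A(x)\circ Dr_N(x)|_{P_NE}$, which is injective. So $a$ is a Morse function. We write $\operatorname{ind}x$ for its Morse index.

Call a complete $C^1$ vector field $Z$ a *pseudo-gradient* of $a$ if

- $da(Z)\le-\frac12\|\nabla a\|^2$ and $\|Z\|\le\kappa\|\nabla a\|$ for some constant $\kappa$;
- at each critical point, $-DZ$ represents the Hessian of $a$ in some inner product.

Both our fields are globally Lipschitz, and by (5) they are
$$Z^F=-G^{-1}\nabla a,\qquad Z^M=-\nabla a+P_NK\circ r_N.$$
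The first is the negative $L^2$-gradient of $a$, and $G^{-1}\ge1$. In the second, (H2) and (5) show that the last term has norm at most $\frac12\|\nabla a\|$ and has zero derivative at the critical points. So **both are pseudo-gradients of $a$**.

## 4. The reduction does not change the counts

**Proposition A.** *In both cases the following holds for all large finite $N$. The function $\operatorname{ind}-\mu$ is constant on $\mathcal P$. If $x\ne y$ and $\mu(x)-\mu(y)\le1$, then $W^u_Z(x)$ and $W^s_Z(y)$ meet transversally. Up to translation, the number of flow lines of $Z$ from $x$ to $y$ is then finite and equals the number of trajectories from $x$ to $y$.*

For $x\ne y$, the left side of $(*_N)$ defines a $C^1$ map
$$F_N:\mathcal B(x,y)\to L^2(\mathbb R,Y),\qquad DF_N(u)=\partial_s+\Lambda+Df_N(u).$$
Call its zeros *$N$-trajectories*. By (S1), the $\infty$-trajectories are the original trajectories.

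For fixed $u\in\mathcal B(x,y)$ and $\xi\in W$ we have
$$F_N(u)\to F_\infty(u),\qquad \|DF_N(u+\xi)-DF_\infty(u)\|\to0\quad\text{as }N\to\infty,\ \sup_s\|\xi(s)\|\to0.\tag{6}$$
The first limit follows from (4) by dominated convergence, because $\|f_N(u(s))-f(u(s))\|_Y$ is at most a constant times $\operatorname{dist}(u(s),\mathcal P)$. The second follows from (4) because $u(\mathbb R)$ is precompact.

**Lemma 2.** *Let $N$ be finite. Then $P_N$ maps the $N$-trajectories from $x$ to $y$ bijectively onto the flow lines of $Z$ from $x$ to $y$. Along such a flow line, transversality is equivalent to surjectivity of $DF_N$. At a reference path, $DF_N$ is Fredholm of index $\operatorname{ind}x-\operatorname{ind}y$.*

*Proof.* For $p=P_Nu$ and $\eta\in Q_NW$,
$$P_NF_N(u)=p'-Z(p),\qquad F_N(u+\eta)=F_N(u)+(\partial_s+\Lambda)\eta.$$
A flow line $p$ from $x$ to $y$ converges exponentially, so it has lifts to $\mathcal B(x,y)$. These form a coset of $Q_NW$, and by (3) exactly one of them is a zero of $F_N$.

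The same formulas show that $DF_N(u)$ is block triangular. Its diagonal blocks are $\partial_s-DZ(p)$ and the isomorphism (3). This gives the other assertions. ∎

A *bounded solution* of $(*_N)$ is a continuous map $\mathbb R\to\mathbb M$ with bounded image that solves the equation mode by mode. Every $N$-trajectory is one.

**Lemma 3.** *Let $u_\nu$ be bounded solutions of $(*_{N_\nu})$, with $N_\nu\to\infty$. A subsequence converges locally uniformly, either to a trajectory or to a constant in $\mathcal P$.*

*Proof.* Let $u$ be a bounded solution of $(*_N)$, and put $g=-f_N(u)$. For $k\ne0$, boundedness forces
$$\hat u_k(s)=\pm\int_0^\infty e^{-|\lambda_k|\tau}\,\hat g_k(s\mp\tau)\,d\tau,\qquad \pm=\operatorname{sgn}\lambda_k.$$
For $\lambda\ge1$ we have $\lambda^{1/2}e^{-\lambda\tau}\le\tau^{-1/2}e^{-\tau/2}$, and the right side has integral $\sqrt{2\pi}<3$. Treating the two signs separately and using (2), we get
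$$\sup_s\|Q_mu(s)\|\le6\sup_s\|Q_mg(s)\|_Y\qquad\text{for all }m\ge0.\tag{7}$$

Taking $m=0$ shows that all bounded solutions, for all $N$, lie in one bounded set. By Lemma 1, so do the points $r_N(u(s))$. Since $f$ is compact, the values $g(s)$ lie in one compact subset of $Y$. By (7), $Q_mu(s)\to0$ as $m\to\infty$, uniformly in $s$, $u$ and $N$.

For fixed $m$, the equation bounds $(P_mu)'$ uniformly. Thus the bounded solutions are equicontinuous and take values in one compact set. By Arzelà–Ascoli and (4), a subsequence of $u_\nu$ converges locally uniformly to a bounded solution of $(*_\infty)$. This solution has precompact image and bounded action, hence finite energy, so (S1) applies. ∎

**Lemma 4.** *Let $u_\nu$ be $N_\nu$-trajectories from $x$ to $y\ne x$, with $N_\nu\to\infty$. Then $\mu(x)>\mu(y)$. If $\mu(x)-\mu(y)=1$, then after translations a subsequence converges uniformly on $\mathbb R$ to a trajectory from $x$ to $y$.*

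*Proof.* Choose open balls $B_z$ around the points $z\in\mathcal P$, with disjoint closures. We pass to subsequences freely. Translate $u_\nu$ so that it first leaves $B_x$ at time $0$. By Lemma 3, $u_\nu$ converges locally uniformly to a solution $v_1$ with $v_1(0)\in\partial B_x$ and $v_1((-\infty,0])\subset\overline B_x$. So $v_1$ is a trajectory from $x$ to some $z_1$.

Choose $T$ with $v_1([T,\infty))\subset B_{z_1}$. If infinitely many $u_\nu$ leave $B_{z_1}$ after time $T$, their first exit times tend to $+\infty$. Recentring at these times gives, in the same way, a trajectory from $z_1$ to some $z_2$. Continue.

The index drops at each step, so the process stops after some number $l\ge1$ of steps. The tails of the $u_\nu$ then stay in $B_{z_l}$, so $z_l=y$. Hence $\mu(x)-\mu(y)\ge l\ge1$.

If the difference is one, then $l=1$ and $u_\nu([T,\infty))\subset B_y$. For any $s_\nu\to+\infty$, every subsequential limit of $u_\nu(s_\nu+\cdot)$ stays in $\overline B_y$, and so is the constant $y$. Thus $u_\nu(s_\nu)\to y$. Likewise $u_\nu(s_\nu)\to x$ whenever $s_\nu\to-\infty$. Therefore $u_\nu\to v_1$ uniformly. ∎

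*Proof of Proposition A.* Since $\mathcal P$ is finite, it suffices to treat one pair $x\ne y$.

At a reference path, $DF_N\to DF_\infty$ in norm by (6). So Lemma 2 and (S2) give $\operatorname{ind}x-\operatorname{ind}y=\mu(x)-\mu(y)$ for large $N$. If $\mu(x)\le\mu(y)$, Lemma 4 shows that there are no $N$-trajectories for large $N$, and hence no flow lines of $Z$.

Now let $\mu(x)-\mu(y)=1$. Let $u$ be a trajectory, translated so that $u(0)\notin\mathcal P$; then $u'(0)\ne0$. Define
$$\Psi_N:W\to L^2(\mathbb R,Y)\times\mathbb R,\qquad \Psi_N(\xi)=\big(F_N(u+\xi),\ \langle\xi(0),u'(0)\rangle\big).$$
By (H3), $DF_\infty(u)$ is onto with kernel $\mathbb Ru'$. Hence $L=D\Psi_\infty(0)$ is invertible.

By (6), there is $\varepsilon>0$ such that, for all large $N\le\infty$,
$$\|1-L^{-1}D\Psi_N\|\le\tfrac12\quad\text{on the convex open set }\ O=\{\xi\in W:\sup_s\|\xi(s)\|<\varepsilon\}.$$
So $\xi\mapsto\xi-L^{-1}\Psi_N(\xi)$ is $\frac12$-Lipschitz on $O$. Since $\Psi_N(0)\to0$, it maps a small closed ball of $W$ about $0$ into itself for large $N$. Thus $\Psi_N$ has exactly one zero $\xi_N$ in $O$, and $\xi_N\to0$ in $W$. We obtain $N$-trajectories $u^N=u+\xi_N$ that converge uniformly to $u^\infty=u$, with $DF_N(u^N)$ onto.

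Suppose that $N_\nu$-trajectories $v_\nu$ converge uniformly to $u$, with $N_\nu\to\infty$. The function $\tau\mapsto\langle u(\tau)-u(0),u'(0)\rangle$ has positive derivative at $0$. So there are $\tau_\nu\to0$ with $\langle v_\nu(\tau_\nu)-u(0),u'(0)\rangle=0$. Uniqueness in $O$ gives
$$v_\nu(\tau_\nu+\cdot)=u^{N_\nu}\quad\text{for large }\nu.\tag{8}$$

Lemma 4 and (8), applied with $N_\nu=\infty$, show that there are only finitely many trajectories $u_1,\dots,u_d$ up to translation. Applied with finite $N_\nu$, they show that for large $N$ every $N$-trajectory is a translate of one of $u_1^N,\dots,u_d^N$.

These are pairwise inequivalent for large $N$. Indeed, suppose $u_i^N=u_j^N(\sigma_N+\cdot)$ for infinitely many $N$. Then $u_j(\sigma_N)\to u_i(0)\notin\mathcal P$, so $\sigma_N$ is bounded. Passing to a limit shows that $u_i$ is a translate of $u_j$, so $i=j$. Lemma 2 now finishes the proof. ∎

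## 5. The finite-dimensional comparison

**Proposition B.** *Let $Z,Z'$ be pseudo-gradients of $a$. Suppose that, for each of them, $W^u(x)$ and $W^s(y)$ meet transversally whenever $\operatorname{ind}x-\operatorname{ind}y\le1$. Then their Morse differentials $\partial,\partial'$ square to zero, and there is a chain isomorphism $(C,\partial)\to(C,\partial')$ of the form (1).*

*Proof.* We run the classical cellular proof of the Morse homology theorem on each sublevel set, and then use linear algebra. Homology has $\mathbb Z_2$ coefficients, and $C$ is graded by $\operatorname{ind}$.

Let $c_1<\dots<c_q$ be the critical values, and put $c_{q+1}=\infty$. Let $V^j$ be spanned by the critical points at level $c_j$, and set
$$M^j=\{a<c_{j+1}\},\qquad C^j=V^1\oplus\dots\oplus V^j\qquad(0\le j\le q).$$
Both differentials map $C^j$ into $C^{j-1}$.

**Step 1: the homology of $C^j$.** Outside a compact set, $\|\nabla a\|\ge1$ and so $\|Z\|\le-2\kappa\,da(Z)$. The length of an orbit there is thus controlled by the drop in $a$. Hence a forward orbit either converges to a critical point or has $a\to-\infty$.

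The same bound confines the forward orbits of a convergent sequence in $W^s(y)$ to a compact set. By the exit-time argument of Lemma 4, the limit point lies in $W^s(y)$, or in $W^s(z)$ for some $z$ joined to $y$ by a chain of flow lines. So
$$\overline{W^s(y)}\setminus W^s(y)\subset\bigcup\{W^s(z):\ \operatorname{ind}z>\operatorname{ind}y,\ a(z)>a(y)\}.\tag{9}$$

Fix $j$ and put
$$U_k=M^j\setminus\bigcup_{\operatorname{ind}y>k}W^s(y).$$
By (9), $U_k$ is open. The set $U_k\setminus U_{k-1}$ is the disjoint union of the submanifolds $W^s(y)\cap M^j$ with $\operatorname{ind}y=k$ and $a(y)\le c_j$. Each is closed in $U_k$, has codimension $k$, and is contracted to $y$ by the flow. By the Thom isomorphism, $\mathrm H_*(U_k,U_{k-1})$ is concentrated in degree $k$, where intersection numbers with these submanifolds identify it with $C^j_k$.

The generator $x$ is represented by the small unstable disc $D_x=W^u(x)\cap\{a\ge a(x)-\varepsilon\}$. Its boundary meets each flow line leaving $x$ once, transversally. So the boundary map of the triple $(U_k,U_{k-1},U_{k-2})$ is $\partial$. Hence $\partial^2=0$, and cellular homology [9, V.1] gives $\mathrm H_*(M^j,U_{-1})\cong\mathrm H_*(C^j,\partial)$.

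The flow pushes every compact subset of $U_{-1}$ into the forward-invariant open subset $M^0$, so $\mathrm H_*(U_{-1},M^0)=0$. We obtain isomorphisms
$$\theta_j:\mathrm H_*(M^j,M^0)\to\mathrm H_*(C^j,\partial).$$
Explicitly, represent a class of degree $k$ by a cycle in $(U_k,M^0)$, and take its intersection numbers with the stable manifolds of the points of index $k$.

**Step 2: crossing one level.** By (9), the submanifolds $W^s(y)\cap M^j$ with $a(y)=c_j$ are closed in $M^j$. The flow pushes compact subsets of their complement into $M^{j-1}$. So intersection numbers also give an isomorphism
$$\tau_j:\mathrm H_*(M^j,M^{j-1})\to V^j,\qquad \tau_j[D_x]=x.$$
The following diagram has exact rows:
$$\begin{array}{ccccccc}
\mathrm H_k(M^{j-1},M^0)&\to&\mathrm H_k(M^j,M^0)&\to&\mathrm H_k(M^j,M^{j-1})&\to&\mathrm H_{k-1}(M^{j-1},M^0)\\
\downarrow\theta_{j-1}&&\downarrow\theta_j&&\downarrow\tau_j&&\downarrow\theta_{j-1}\\
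\mathrm H_k(C^{j-1})&\to&\mathrm H_k(C^j)&\xrightarrow{\ \pi\ }&V^j_k&\xrightarrow{v\mapsto[\partial v]}&\mathrm H_{k-1}(C^{j-1}).
\end{array}$$
The first two squares commute because all vertical maps are intersection numbers. The third commutes because the boundary of $D_x$ represents $\partial x$.

The map $\tau_j$ is the same for $Z$ and $Z'$. To see this, let $D'_x$ be the disc for $Z'$, with $a(x)=c_j$. We have $a<c_j$ on $D'_x\setminus\{x\}$, so $D'_x$ meets the $Z$-stable manifolds of level $c_j$ only at $x$. The intersection there is transverse: the Hessian is negative definite on $T_xD'_x$ and positive definite on $T_xW^s_Z(x)$, and the dimensions are complementary. Thus $\tau_j[D'_x]=x$.

Consequently the isomorphisms
$$\phi_j=\theta'_j\theta_j^{-1}:\mathrm H_*(C^j,\partial)\to\mathrm H_*(C^j,\partial'),$$
together with the identity of $V^j$, intertwine the bottom rows for $\partial$ and $\partial'$.

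**Step 3: lifting to chains.** All linear maps chosen below preserve degree. Start with $C^0=0$, and suppose that $\Phi$ is a chain map of the form (1) on $C^{j-1}$ that induces $\phi_{j-1}$.

For $v\in V^j$ we have $[\Phi\partial v]=\phi_{j-1}[\partial v]=[\partial'v]$ in $\mathrm H_*(C^{j-1},\partial')$. So there is a linear map $\beta:V^j\to C^{j-1}$ with
$$\Phi\partial v=\partial'(v+\beta v).$$
Setting $\Phi v=v+\beta v$ extends $\Phi$ to a chain map of the form (1) on $C^j$.

The difference $\phi_j-\Phi_*$ vanishes on the image of $\mathrm H_*(C^{j-1},\partial)$, which is $\ker\pi$. It takes values in $\ker\pi'$, which is the image of $\mathrm H_*(C^{j-1},\partial')$. Since we work over a field, there is a linear map $\gamma$ from $V^j$ to the $\partial'$-cycles of $C^{j-1}$ with
$$(\phi_j-\Phi_*)\alpha=[\gamma\pi\alpha]\quad\text{for all }\alpha.$$
Replace $\beta$ by $\beta+\gamma$. Then $\Phi$ is still a chain map of the form (1), and it now induces $\phi_j$. This completes the induction. A map of the form (1) is invertible. ∎

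## 6. Proof of the theorem

Choose $N$ so large that Proposition A holds in both cases. Then the counts are finite. Up to one common shift of degree, $(C,\partial^M)$ and $(C,\partial^F)$ are exactly the Morse complexes of the pseudo-gradients $Z^M$ and $Z^F$ of $a$. Both fields satisfy the transversality hypothesis of Proposition B, and $a=A$ on $\mathcal P$. Proposition B gives the theorem. ∎

**Remark on the grading.** The classical equality of $\mu$ with the relative Morse index $m$, quoted in (H1), also follows by truncation. In the normalisation of [11], both indices equal $-n$ when the Hessian of $H$ is the identity matrix. Join $\nabla^2H(t,x(t))$ to the identity by symmetric matrices $B(s,t)$ that are independent of $s$ for large $|s|$. By the index formulas of [14] and [3], the operators $\partial_s+J_0\partial_t+B$ and $\partial_s+S+GB$ have indices $\mu(x)+n$ and $m(x)+n$.

For large $N$, replacing $B$ by $P_NBP_N$ changes these operators little in norm. Each then splits into the isomorphism (3) and an operator on the low modes. In both cases the index of the latter is the drop, from $s=-\infty$ to $s=+\infty$, in the Morse index of the form $\langle(J_0\partial_t+B)\xi,\xi\rangle_{L^2}$ on $P_NE$. Hence $m(x)=\mu(x)$.
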